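\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\sqrt{-1}\,}

\begin{document}

\title{Existence of Thurston's sphere packings on 3-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed hyperbolic 3-manifold is given by a Thurston sphere packing on a suitable weighted triangulation. We also prove that Thurston's Euclidean sphere packing metrics approximate every closed Riemannian 3-manifold in the Lipschitz sense. Both results come from arbitrarily fine coverings by balls that meet at uniformly acute angles and whose nerve is a triangulation. The main tools are a body-centered cubic crystal with dislocations, built on an arbitrary closed 3-manifold, and an explicit filling of the holes that the dislocations open.
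\end{abstract}

\maketitle

\section{Introduction}

Thurston's theory of circle packings on surfaces \cite{T} has a rigidity half and an existence half. He and Xu \cite{HX} single out the extension of both halves to higher dimensions as a long-standing problem. In dimension three, most of the work concerns rigidity. Cooper and Rivin \cite{CR} introduced tangential sphere packings, and Xu \cite{X} proved their global rigidity. For intersecting spheres, following Glickenstein's variational formulas \cite{G}, local rigidity was obtained under conditions on the angles by He--Xu \cite{HX} and He--Xu--Zheng \cite{HXZ}, and for arbitrary non-obtuse angles by Xu--Zheng \cite{XZ}.

These theorems start from a packing and do not say which manifolds have one. The existence results of Ge--Hua \cite{GH} and Ge--Jiang--Shen \cite{GJS} prescribe the curvature at the vertices, under hypotheses on the triangulation, and allow cone singularities along the edges. The smooth examples known to us come from special configurations such as lattices and the 600-cell. Here we show that every closed hyperbolic 3-manifold has a packing.

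Throughout, $M$ is a closed connected 3-manifold, not necessarily orientable. A triangulation $\cT$ of $M$ is simplicial, and its sets of vertices, edges and faces are $V$, $E$ and $F$.

\begin{definition}[\cite{HX,HXZ}]
Let $\Phi:E\to[0,\frac\pi2]$ be a weight on $(M,\cT)$. A map $r:V\to(0,\infty)$ is a \emph{Thurston Euclidean}, respectively \emph{hyperbolic}, \emph{sphere packing metric} if the lengths given by
\begin{equation}\label{euc}
l_{ij}^2=r_i^2+r_j^2+2r_ir_j\cos\Phi_{ij},
\end{equation}
respectively by
\begin{equation}\label{hyp}
\cosh l_{ij}=\cosh r_i\cosh r_j+\sinh r_i\sinh r_j\cos\Phi_{ij},
\end{equation}
make every tetrahedron of $\cT$ a non-degenerate Euclidean, respectively hyperbolic, tetrahedron. The \emph{combinatorial Ricci curvature} $K_{ij}$ is $2\pi$ minus the sum of the dihedral angles at the edge $\{ij\}$. The \emph{combinatorial scalar curvature} is $K_i=\sum_{j\sim i}K_{ij}\,\partial l_{ij}/\partial r_i$.
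\end{definition}

Our weights will satisfy
\begin{equation}\label{angles}
\alpha\le\Phi_{ij}\le\frac\pi2-\alpha\quad\forall\{ij\}\in E,\qquad
\Phi_{ij}+\Phi_{jk}+\Phi_{ik}\ge\pi+\alpha\quad\forall\{ijk\}\in F,
\end{equation}
where $\alpha>0$ is a universal constant. The second condition is a uniform form of the face condition in the rigidity theorems of \cite{HX,HXZ}.

\begin{theorem}\label{thm:hyp}
Suppose $(M,g)$ is a closed hyperbolic 3-manifold. There are arbitrarily fine geodesic triangulations $\cT$ of $M$, with weights $\Phi$ satisfying \eqref{angles}, such that $g$ is given by a Thurston hyperbolic sphere packing metric $\bar r$ on $(M,\cT,\Phi)$. The same holds for closed flat 3-manifolds and Euclidean sphere packing metrics.
\end{theorem}

Together with the results of \cite{HXZ}, this gives the following corollary.

\begin{corollary}\label{cor:char}
A closed 3-manifold is hyperbolic if and only if some weighted triangulation satisfying \eqref{angles} carries a Thurston hyperbolic sphere packing metric $\bar r$ with $K_{ij}\equiv0$. In that case the combinatorial Yamabe flow $dr_i/dt=-K_i\sinh r_i$ converges exponentially to $\bar r$ from all initial radii close to $\bar r$.
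\end{corollary}

\begin{remark}
The triangulation and the weight are part of the conclusion of Theorem \ref{thm:hyp}. For fixed $(\cT,\Phi)$, the system $K_{ij}=0$ has $|E|$ equations in $|V|$ unknowns, and its solutions are isolated, up to scaling in the Euclidean case \cite[Theorem 1.1]{XZ}. So weights taken from a fixed countable set realize only countably many flat tori up to scale, whereas Theorem \ref{thm:hyp} realizes all of them.
\end{remark}

Theorem \ref{thm:hyp} comes from a covering theorem for arbitrary metrics. All balls in this paper are open.

\begin{definition}
A family of balls $B(x_i,r_i)$ in a Riemannian manifold is \emph{acute} if $d(x_i,x_j)^2>r_i^2+r_j^2$ for all $i\ne j$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a universal constant $\alpha>0$ with the following property. Suppose $(M,g)$ is a closed Riemannian 3-manifold and $\varepsilon>0$. Then $M$ has a finite acute covering by balls $B(x_i,r_i)$ with $r_i<\varepsilon$ such that:
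\begin{enumerate}
\item[(a)] The nerve $\cT$ of the covering triangulates $M$. Every vertex lies on at most $1/\alpha$ edges, and $r_i\ge\alpha r_j$ for all $i,j$.
\item[(b)] The weight defined by \eqref{euc} with $l_{ij}=d(x_i,x_j)$ satisfies \eqref{angles}.
\item[(c)] The radii form a Thurston Euclidean sphere packing metric on $(M,\cT,\Phi)$, in which every tetrahedron has $\mathrm{vol}\ge\alpha\,\mathrm{diam}^3$. There is a $(1+\varepsilon)$-bi-Lipschitz homeomorphism from this piecewise flat manifold to $(M,g)$ that takes $i$ to $x_i$.
\end{enumerate}
\end{theorem}

Since \cite{CR}, the packing metrics on a fixed weighted triangulation have been regarded as a discrete conformal class. Theorem \ref{thm:main} shows that every smooth conformal class is approximated by such classes.

\begin{corollary}\label{cor:conf}
Take the packings of Theorem \ref{thm:main} with $\varepsilon\to0$. For every smooth $\varphi:M\to\R$, the piecewise flat manifolds given by the radii $e^{\varphi(x_i)}r_i$ on the same $(\cT,\Phi)$ converge to $(M,e^{2\varphi}g)$ in the Lipschitz distance.
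\end{corollary}

Brooks \cite{B} used circle packings at infinity to cut off the ends of hyperbolic 3-manifolds. We obtain a result of this kind one dimension higher. Our angles need not be submultiples of $\pi$, so no reflection group results.

\begin{corollary}\label{cor:four}
Every non-compact convex cocompact hyperbolic 4-manifold is exhausted by compact convex polyhedral submanifolds all of whose dihedral angles are acute.
\end{corollary}

Theorem \ref{thm:main} does not follow by taking a maximal net. An acute covering by equal balls needs a covering radius less than $1/\sqrt2$ times the minimal distance. In $\R^n$ this would give a packing of density at least $2^{-n/2}$, which is impossible for large $n$ \cite{KL}. In $\R^3$ the body-centered cubic lattice achieves the ratio $\sqrt{5/12}$, and the idea of the proof is to grow this crystal on $M$ along a global frame.

Two obstacles have to be overcome. First, the frame is not integrable, so the crystal must have dislocations. In Proposition \ref{prop:crystal} we arrange that each dislocation only makes some parallel rows of the lattice slide along themselves. Second, sliding opens holes between the balls. A point at which three spheres meet with angle sum exactly $\pi$ lies in no ball acute to all three, so there is no general way to fill holes. In Proposition \ref{prop:fill} we fill the particular holes that occur, after a small compression of the lattice and a generic choice of radii.

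Several ingredients are adapted from earlier work. Approximation of a frame field by dislocations is a classical idea; see \cite{KM,OK} for rigorous versions in other settings. The scaling in Lemma \ref{lem:sections} is that of Donaldson's uniformly transverse sections \cite{D}. Choosing the radii one at a time to avoid degenerate simplices follows sliver exudation \cite{CDEFT}. Lemmas \ref{lem:segment} and \ref{lem:nerve} are Euclidean forms of standard facts on acute-angled polyhedra; compare \cite{A}.

Our method uses the freedom in the weights, and it leaves the tangential case open.

\begin{question}
Which closed hyperbolic 3-manifolds are given by a sphere packing metric with $\Phi\equiv0$?
\end{question}

Section \ref{sec:2} studies acute families in $\R^3$ and fills the holes of the local models. Section \ref{sec:3} constructs the crystal on $M$. Section \ref{sec:4} proves the results stated above. The Appendix contains one elementary computation.

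\section{Acute families of balls in Euclidean space}\label{sec:2}

\subsection{Holes and nerves}

Let $\cB=\{B(P_i,r_i)\}$ be a locally finite family in $\R^3$ with bounded radii. Set
\[
p_i(x)=|x-P_i|^2-r_i^2,\qquad p=\min_ip_i,\qquad G_{ij}=\tfrac12\big(r_i^2+r_j^2-|P_i-P_j|^2\big),
\]
and write $G_I=(G_{ij})_{i,j\in I}$. The family is acute if and only if $G_{ij}<0$ for $i\ne j$. For every $x$,
\begin{equation}\label{id1}
\langle P_i-x,P_j-x\rangle=G_{ij}+\tfrac12\big(p_i(x)+p_j(x)\big).
\end{equation}
If $x=\sum\mu_iP_i$ is a convex combination, then for every $y$,
\begin{equation}\label{id2}
\sum\mu_ip_i(y)=|x-y|^2+\sum\mu_ip_i(x).
\end{equation}
In particular, balls with a common point cover the convex hull of their centers.

The uncovered set is $U=\{p\ge0\}$, and its components are the \emph{holes}. A ball $B(y,\rho)$ is \emph{admissible} if $p(y)>\rho^2$, that is, if it is acute to every ball of $\cB$. A \emph{filling} of a hole $H$ is a finite acute family of admissible balls that are centered in $H$ and cover $H$.

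\begin{lemma}\label{lem:segment}
If $\rho,\rho'\ge0$ and $|y-y'|\le\rho+\rho'$, then for $s\in[0,1]$,
\[
p\big((1-s)y+sy'\big)\ge(1-s)\big(p(y)-\rho^2\big)+s\big(p(y')-\rho'^2\big).
\]
Hence an admissible ball meets only the hole containing its center, and admissible balls centered in different holes are disjoint. If every hole has a filling, then $\{p>0\}$ is dense in $U$.
\end{lemma}

\begin{proof}
We have $p_i((1-s)y+sy')=(1-s)p_i(y)+sp_i(y')-s(1-s)|y-y'|^2$, and
\[
(1-s)\rho^2+s\rho'^2-s(1-s)(\rho+\rho')^2=\big((1-s)\rho-s\rho'\big)^2\ge0.
\]
This gives the inequality. Apply it to two admissible balls, or to one admissible ball and a point $y'\in U$ with $\rho'=0$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $T$ be a non-degenerate tetrahedron spanned by four centers. Let $y$ be the point where their functions $p_i$ have a common value $R$. Then $|x-y|^2\le R$ for all $x\in T\cap U$. The inequality is strict if $\det G_I\neq0$ for every set $I$ of vertices of $T$.
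\end{lemma}

\begin{proof}
The inequality follows from \eqref{id2}. If equality holds at $x=\sum\mu_iP_i$, then $p_i(x)=0$ on $I=\{i:\mu_i>0\}$, and \eqref{id1} gives $G_I\mu=0$.
\end{proof}

\begin{lemma}\label{lem:nerve}
Suppose $\cB$ is an acute covering of $\R^3$. Then the closed balls have the same nerve as the open balls, and the simplices spanned by the centers according to this nerve triangulate $\R^3$. The weight defined by \eqref{euc} takes values in $(0,\frac\pi2)$, and its sum on every face exceeds $\pi$.
\end{lemma}

\begin{proof}
Suppose the closed balls indexed by $I$ have a common point. Let $x$ minimize $\max_{i\in I}p_i$, with minimum $-c\le0$. Then $x=\sum_{i\in J}\mu_iP_i$ is a convex combination with $J\subset I$, where $\mu_i>0$ and $p_i(x)=-c$ on $J$. Multiplying \eqref{id1} by $\mu_i$ and summing gives
\[
p_j(x)=c-2\sum_{i\in J}\mu_iG_{ij}\qquad\text{for every }j.
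\]
For $j\notin J$ this is positive. Hence $J=I$, and $c>0$ because $x$ is covered. So $x$ lies in the open balls indexed by $I$ and in their power cells $\{p_i=p\}$. Conversely, each power cell lies in its ball. Thus the closed balls, the open balls and the power cells have the same nerve.

For $j\in I$ the same formula gives $(G_I\mu)_j=c>0$. So the matrix $(\mu_iG_{ij}\mu_j)$ is strictly diagonally dominant, and $G_I$ is positive definite. Since $|\sum v_iP_i|^2=v^TG_Iv$ whenever $\sum v_i=0$, the centers indexed by $I$ are affinely independent. Therefore the weighted Delaunay decomposition of $\R^3$, which is dual to the power diagram \cite{Au}, is simplicial and realizes the nerve.

Finally, $G_{ij}=-r_ir_j\cos\Phi_{ij}$ on edges, so $0<\Phi_{ij}<\frac\pi2$. For a face with weights $\Phi_1,\Phi_2,\Phi_3$ and half sum $s$, the determinant $\det G_I$ is a positive multiple of $-\cos s\prod_k\cos(s-\Phi_k)$. Hence $s>\frac\pi2$.
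\end{proof}

\subsection{Slipped lattices}

Write $\R^3=\CC\times\R$, with the second factor vertical, and let $\omega=e^{2\pi\ii/3}$. For $L>0$, $S\subset\Z^2$ and $\sigma\in\R$, set
\[
X(L,S,\sigma)=\Big\{\Big(m+n\omega,\ L\big(\tfrac{m+n}3+k+\sigma\mathbf 1_S(m,n)\big)\Big):m,n,k\in\Z\Big\}.
\]
This is a union of vertical columns over the unit triangular lattice, in which the columns indexed by $S$ have slipped by $\sigma L$. For $S=\emptyset$ it is a lattice $X(L)$.

Let $L_0=3/\sqrt8$. The four vectors $(\omega^k,L_0/3)$, $k=0,1,2$, and $(0,-L_0)$ have sum zero, squared length $\frac98$ and pairwise inner products $-\frac38$. Any three of them generate $X(L_0)$. This is the body-centered cubic lattice with cube edge $\sqrt{3/2}$, so its squared covering radius is $\frac5{16}\cdot\frac32=\frac{15}{32}$.

\begin{definition}
A \emph{model} is a set $X(L)$ with $1\le L\le L_0$, or a set $X(1,S,\sigma)$. Given $\eta,\tau,\tau'>0$, a \emph{weighted model} is a family of balls centered at the points of a model such that:
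\begin{enumerate}
\item[(W1)] $\frac12-2\eta\le r_i^2\le\frac12-\eta$ for all $i$;
\item[(W2)] $\big|\frac12|P_i-P_j|^2-r_i^2-r_j^2\big|\ge\tau\eta$ whenever $0<|P_i-P_j|<\frac32$;
\item[(W3)] $|\det G_I|\ge\tau'$ for every set $I$ of two, three or four centers of diameter less than $\frac32$.
\end{enumerate}
\end{definition}

Distinct points of a model are at distance at least $1$, so weighted models are acute.

\begin{proposition}\label{prop:fill}
For every $\tau\in(0,1]$ there is $\eta>0$ such that, for every $\tau'>0$, every hole of every weighted model is compact and has a filling.
\end{proposition}

\subsection{Filling the holes}\label{sec:cells}

We take $\eta<\frac1{200}$, so that $r_i^2>0.49$. For $L\le L_0$ the lattice $X(L)$ is a linear contraction of $X(L_0)$, and it has no holes.

Now consider $X(1,S,\sigma)$. Divide space into vertical prisms over the triangles of the planar lattice. Order the points on the three edges of one prism by height. The successive gaps repeat with period three. After a reflection they are $a\le b\le c$ in this cyclic order, with $a+b+c=1$. Two of the three columns have slipped by the same amount, so $b=\frac13$ or $c=\frac23$. With $e=\frac12(c-b)$, there are two cases:
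\[
\text{(I)}\quad 0\le a\le\tfrac13,\ \ e=\tfrac16-\tfrac a2;\qquad\qquad
\text{(II)}\quad 0\le a\le\tfrac16,\ \ e=\tfrac16+\tfrac a2.
\]
In suitable orthonormal coordinates $x=(\xi,z,t)$, with $z$ vertical, the points are
\[
P_0=\big(-\tfrac12,-\tfrac{1+a}2,0\big),\quad
P_1=\big(\tfrac12,-\tfrac{1-a}2,0\big),\quad
P_2=\big(0,-e,\tfrac{\sqrt3}2\big),\quad
P_{k+3}=P_k+(0,1,0).
\]
Note that $P_3=-P_1$ and $P_4=-P_0$. The prism is tiled by the vertical translates of
\[
T^-=P_0P_1P_2P_3,\qquad T^+=P_1P_2P_3P_4,\qquad T^0=P_2P_3P_4P_5.
\]
We call $Q=T^-\cup T^+$ a \emph{cell}, and the parallelogram $P_0P_1P_4P_3$ its \emph{base}.

Since $|e-\frac a2|\le\frac16$ and $e+\frac a2\le\frac13$, the point $(0.05,\frac12-e,0.39)$ has squared distance less than $0.49$ from all vertices of $T^0$. So $T^0$ is covered. A side of the prism whose two columns have height offset $s\in[0,1]$ is tiled by triangles of squared circumradius
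\begin{equation}\label{wall}
\tfrac14+\tfrac14\big(1-s(1-s)\big)^2.
\end{equation}
The two sides through $P_2$ have $s\in[\frac16,\frac56]$, so they are covered. Thus $U$ lies in the union of the cells, and it can meet the boundary of a cell only in its base.

We first describe a cell when all $r_i^2=\frac12$. Set
\[
\gamma=\tfrac14a(2-a),\qquad f=|x|^2-\gamma,\qquad \ell_1=\xi-(1-a)z,\qquad \ell_2=\xi+(1+a)z,
\]
and $\sqrt3\,t_0=\frac14+e^2+\gamma$. The last quantity equals $\frac5{18}+\frac a3$ in case (I) and $\frac5{18}+\frac{2a}3$ in case (II). Then
\begin{equation}\label{powers}
p_1,\,p_3=f\mp\ell_1,\qquad p_4,\,p_0=f+a\mp\ell_2,\qquad p_2=f+2ez-\sqrt3\,(t-t_0).
\end{equation}
So the circumcenter of $T^\pm$ is $y^\pm=y^0\pm v$, where
\[
y^0=(0,0,t_0),\qquad v=\big(\tfrac12a(1-a),\tfrac12a,\delta\big),\qquad\delta=ae/\sqrt3.
\]
Write
\[
k=|v|,\qquad R=f(y^0)=t_0^2-\gamma,\qquad R_\pm=f(y^\pm)=R+k^2\pm2t_0\delta.
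\]
The segment $[y^-,y^+]$ lies in the prism, and on it $0<t<\frac14$ and $f\le t^2<\frac1{16}$. Every point of the model other than $P_0,\dots,P_4$ has distance at least $\sqrt3/2$ from this segment. Hence $p=f$ on the segment. Moreover, if $a>0$, the minimum defining $p(y^\pm)$ is attained only at the vertices of $T^\pm$.

\begin{lemma}\label{lem:cell}
Suppose that all $r_i^2=\frac12$ and that $R\ge k^2$. If $a>0$, then $Q\cap U$ is covered by an acute family of at most two admissible balls. If $a=0$, then $Q\cap U\subset B(y^0,t_0)\cup\{0\}$.
\end{lemma}

The proof is a direct computation, given in the Appendix.

\begin{proof}[Proof of Proposition \ref{prop:fill}]
By Lemma \ref{lem:segment}, it suffices to cover each hole by a finite acute family of admissible balls. We choose a small $a_0>0$ in Case 1, and decrease $\eta$ further in Case 2.

\smallskip
\noindent\textbf{Case 1: $a<a_0$.}
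The middle gap of a prism is at least $\frac16$. So the prism on the other side of the base also has smallest gap $a$, and it contains a cell $Q'$ with the same base. The boundary of $Q\cup Q'$ is covered.

Let $\kappa=\max(a,\eta)$ and $t_*=5/(18\sqrt3)$. On $Q\cup Q'$, the functions $p_i$ of the six vertices differ by $O(\kappa)$ from those for $a=0$ and $r_i^2=\frac12$. Hence, for an absolute constant $C_0\ge1$, the two disjoint balls $D_\pm$ with centers $(0,0,\pm t_*)$ and squared radius $t_*^2-C_0\kappa$ are admissible.

Let $W$ be the part of $U\cap(Q\cup Q')$ outside $D_+\cup D_-$. By Lemma \ref{lem:cell} with $a=0$ and compactness, $W\subset B(0,\frac1{10})$ when $\kappa$ is small. For $x\in W$, formula \eqref{powers} and the definition of $D_\pm$ give
\[
|\xi|+|z|\le|x|^2+O(\kappa),\qquad 2t_*|t|\le|x|^2+C_0\kappa.
\]
Thus $|x|\le5|x|^2+O(\kappa)$, and so $|x|=O(\kappa)$ on $W$.

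We have $p_1+p_3=2|x|^2+\Delta_1$ and $p_0+p_4=2|x|^2+\Delta_0$, where $\Delta_1,\Delta_0$ are the quantities inside the absolute value in (W2) for the two diagonals of the base. If $a\ge10\eta$, then $\Delta_1\le-a+\frac12a^2+4\eta\le-\frac12\kappa$. Otherwise $|\Delta_0|,|\Delta_1|\ge\tau\kappa/10$ by (W2). So there are two possibilities.

If some $\Delta_i\le-\tau\kappa/10$, then $W$ is empty for small $\kappa$, because $|x|^2=O(\kappa^2)$ on $W$. If both $\Delta_i\ge\tau\kappa/10$, let $o$ be the point of the plane $t=0$ where $p_1=p_3$ and $p_0=p_4$. Then $|o|=O(\kappa)$ and $p(o)\ge\tau\kappa/20$, and the power of $o$ with respect to $D_\pm$ is at least $\kappa$. For small $\kappa$, the ball $B(o,\kappa^{2/3})$ is therefore admissible, is acute to $D_\pm$, and contains $W$.

All these conditions on $\kappa$ depend only on $\tau$. This fixes $a_0$.

\smallskip
\noindent\textbf{Case 2: $a\ge a_0$.}
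By \eqref{wall}, the whole boundary of $Q$ is covered when $\eta$ is small. By compactness, it is enough to treat $a$ near a fixed value $a_*\ge a_0$, with $\eta$ small in terms of $a_*$.

If $R\ge k^2$ at $a_*$, the balls given by Lemma \ref{lem:cell} remain admissible and still cover $Q\cap U$ after such a perturbation.

If $R<k^2$ at $a_*$, then $R_++R_-=2R+2k^2<|y^+-y^-|^2$. Let $\tilde y^\pm$ and $\tilde R_\pm$ be the data of Lemma \ref{lem:dual} for $T^\pm$ with the actual radii. By continuity, $p(\tilde y^\pm)=\tilde R_\pm$ and $\tilde R_++\tilde R_-<|\tilde y^+-\tilde y^-|^2$. By (W3) and Lemma \ref{lem:dual}, the compact set $T^\pm\cap U$ lies in $\{|x-\tilde y^\pm|^2<\tilde R_\pm\}$. Discard this ball if $\tilde R_\pm\le0$, and shrink it slightly otherwise. The resulting balls are admissible and acute, and they cover $Q\cap U$.
\end{proof}

\section{Crystals with dislocations on 3-manifolds}\label{sec:3}

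Fix $(M,g)$, and let $h>0$ be small. Suppose that a finite set, or a family of balls, is given in $M$ for each $h$. A \emph{blow-up} is obtained by choosing a sequence $h\to0$ and points $x_h\in M$, and reading these objects in normal coordinates of $h^{-4}g$ at $x_h$. Convergence means that on bounded sets the points or balls correspond bijectively to those of the limit, with errors tending to zero.

\begin{proposition}\label{prop:crystal}
There are finite sets $X_h\subset M$ and functions $\lambda_h:M\to[1,L_0]$ with the following property. In every blow-up, along a subsequence, $\lambda_h$ converges locally uniformly to a constant $\lambda$, and $X_h$ converges to an isometric copy of $\lambda X$ for some model $X$.
\end{proposition}

We assume that $M$ is orientable until Section \ref{sec:nonor}. Then $M$ is parallelizable. Norms in this section refer to the intermediate metric $h^{-2}g$, in which the lattice spacing will be of order $h$. Constants may depend on $(M,g)$, but not on $h$.

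Rescaling a fixed frame gives vector fields $b_1,b_2,b_3$ with
\[
|b_i|^2=\tfrac98,\qquad\langle b_i,b_j\rangle=-\tfrac38\quad(i\ne j).
\]
At each point they generate a copy of $X(L_0)$, in which any chosen $b_i$ can be taken vertical. Let $\theta^1,\theta^2,\theta^3$ be the dual coframe. On balls of bounded radius, in normal coordinates, the metric and the frame are constant up to $O(h)$ in every $C^k$ norm. For a complex function $s_i$ with index $i$, write
\[
\nabla s_i=ds_i-2\pi\ii h^{-1}\theta^is_i.
\]
Higher derivatives use this connection together with the Levi-Civita connection.

\subsection{The dislocation lines}

\begin{lemma}\label{lem:sections}
There are $C,c>0$ such that for all small $h$ there are smooth functions $s_1,s_2,s_3:M\to\CC$ with $|s_i|+|\nabla s_i|+|\nabla^2s_i|\le C$, and such that wherever $|s_i|\le c$,
\begin{equation}\label{trans}
|s_j|>c\quad(j\ne i),\qquad|\nabla_{b_i}s_i|>c,\qquad|\mathrm{Re}\,\nabla s_i\wedge\mathrm{Im}\,\nabla s_i|>c.
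\end{equation}
\end{lemma}

\begin{proof}
Choose a maximal $1$-separated set of points $q$. Choose uniformly smooth cutoffs $\chi_q$ supported in $B(q,2)$ and equal to $1$ on $B(q,\frac32)$. Let $\phi_q^i=h^{-1}\theta^i_q\circ\exp_q^{-1}$. Then $d\phi^i_q-h^{-1}\theta^i$ is bounded on $B(q,2)$, together with its derivatives. Set
\[
s_i=\sum_q\chi_q\,A_q^i\,e^{2\pi\ii\phi_q^i},
\]
where $A_q^i$ is a complex-valued affine function of the normal coordinates at $q$. Choose all coefficients of the $A_q^i$ independently and uniformly in the unit disc. The $C^2$ bound holds for every choice.

For $x\in B(q,1)$, let
\[
J_q(x)=\Big(e^{-2\pi\ii\phi_q^i}\big(s_i,\nabla_{b_1}s_i,\nabla_{b_2}s_i,\nabla_{b_3}s_i\big)\Big)_{i=1,2,3}\in\CC^{12}.
\]
This map is uniformly bounded and Lipschitz. If $x$ and the coefficients at the other points are fixed, then $J_q(x)$ is an affine function of the twelve coefficients at $q$, with determinant bounded away from zero. So its distribution has bounded density.

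Let $\Sigma\subset\CC^{12}$ be the set where, for some $i$, both $s_i$ and one of the quantities in \eqref{trans} vanish. These conditions are unaffected by the phase factors. Real $2\times3$ matrices of rank at most one have codimension two, so $\Sigma$ is a real algebraic set of codimension four. Hence $J_q(x)$ is within $2\rho$ of $\Sigma$ with probability $O(\rho^4)$.

Let $E_q$ be the event that $J_q$ comes within $\rho$ of $\Sigma$ somewhere on $B(q,1)$. Testing at $O(\rho^{-3})$ points shows that $E_q$ has probability $O(\rho)$. It depends only on the coefficients at points within distance $3$ of $q$.

The Lov\'asz local lemma \cite[Chapter 5]{AS} says that if each of finitely many events is mutually independent of all but $D$ others, and has probability at most $1/(4(D+1))$, then with positive probability none occurs. It applies here for some $\rho>0$ independent of $h$. For such a choice, all $J_q(x)$ lie in a fixed compact set disjoint from $\Sigma$. This gives $c$.
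\end{proof}

\subsection{The crystal}

The sets $\cN_i=\{|s_i|<c\}$ are pairwise disjoint. Where $s_i\ne0$, let $u_i=\frac1{2\pi}\arg s_i\in\R/\Z$. Then
\begin{equation}\label{du}
h\,du_i=\theta^i+O(h/|s_i|).
\end{equation}
Away from the zeros of the $s_i$, the crystal will be $\{u_1=u_2=u_3=0\}$. We now modify $u_i$ near the zeros of $s_i$.

On $\cN_i$, set
\[
Z=Z_1+\ii Z_2=h^{-1/2}\frac{s_i}{\nabla_{b_i}s_i},\qquad v_i=\frac1{2\pi}\arg\nabla_{b_i}s_i.
\]
Then $u_i=v_i+\frac1{2\pi}\arg Z$. By Lemma \ref{lem:sections}, $|s_i|$ is comparable to $h^{1/2}|Z|$, and
\begin{equation}\label{dZ}
h\,dv_i=\theta^i+O(h),\qquad|dZ|=O(h^{-1/2}),\qquad dZ(b_i)=h^{-1/2}\big(1+O(|s_i|)\big).
\end{equation}

Fix a smooth $\beta:\R\to[0,\frac12]$ with $\beta=0$ on $[1,\infty)$ and $\beta(-s)=\frac12-\beta(s)$. Fix a radial cutoff $\chi$ on $\CC$, equal to $1$ for $|Z|\le3$ and to $0$ for $|Z|\ge4$. For $\pm Z_2>0$ and $\arg Z\in(-\pi,\pi)$, define
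\[
\Theta(Z)=\pm\chi\,\beta(Z_1)+(1-\chi)\frac{\arg Z}{2\pi}.
\]
Modulo $1$, this function extends smoothly to $\CC\setminus[-1,1]$, with bounded derivative. Let $\hat u_i=v_i+\Theta(Z)$ on $\cN_i$, and $\hat u_i=u_i$ elsewhere. Then $\hat u_i$ is smooth off the \emph{ribbon} $\{Z\in[-1,1]\}\subset\cN_i$. By \eqref{du} and \eqref{dZ},
\begin{equation}\label{duhat}
h\,d\hat u_i=\theta^i+O(h^{1/2}).
\end{equation}
In the box $\{|Z_1|\le2,\ |Z_2|\le1\}$, the function $\hat u_i$ equals one of the two smooth functions
\[
u_i^\pm=v_i\pm\beta(Z_1),
\]
according to the sign of $Z_2$. Both satisfy \eqref{duhat}, and they agree modulo $1$ where $|Z_1|\ge1$.

Let $\{i,j,k\}=\{1,2,3\}$. In $\cN_i$ the set $\{u_j=u_k=0\}$ consists of smooth curves, which we call columns. By \eqref{du} they have tangent $b_i+O(h)$. By \eqref{dZ}, $Z_1$ increases along every arc of a column in the box, and $dZ_2/dZ_1=O(h^{1/2})$. On each maximal such arc that meets the ribbon, we redefine $\hat u_i$ to be $u_i^+$. On any other arc, $Z_2$ has one sign on the connected part where $|Z_1|\le1$. So on every arc of a column in the box, $\hat u_i$ now agrees with a single one of $u_i^+$ and $u_i^-$. Define
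\[
X_h^0=\{\hat u_1=\hat u_2=\hat u_3=0\}.
\]

\begin{lemma}\label{lem:limits}
Every blow-up of $X_h^0$ has a subsequence of one of the following two kinds. Either it converges to a translate of the lattice generated by the limiting frame, or $x_h$ is within $O(h)$ of the ribbon in some $\cN_i$ and the limit is a copy of some $X(L_0,S,\sigma)$ with $b_i$ vertical.
\end{lemma}

\begin{proof}
Suppose the distance from $x_h$ to the ribbons, divided by $h$, tends to infinity. By \eqref{duhat}, the $\hat u_i$ subconverge in $C^1_{\rm loc}$ to affine functions whose linear parts are the limiting coframe. This gives the first alternative.

Otherwise, along a subsequence, $x_h$ is within $O(h)$ of one ribbon, and each bounded set of the blow-up eventually lies in its box. The functions $u_j,u_k,u_i^+,u_i^-$ subconverge in $C^1_{\rm loc}$ to affine functions, and the last two limits differ by a constant. The columns converge to the lattice lines parallel to $b_i$. By a diagonal argument, we may assume that each column eventually uses a fixed sign. Let $S$ index the columns that use $u_i^+$.
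\end{proof}

\subsection{Compression near the dislocations}

Proposition \ref{prop:fill} allows slip only when $L=1$. We therefore compress the crystal along $b_i$ near the zeros of $s_i$. The compression is combined with a similarity, so that the direction of the dislocation line stays fixed.

On $\cN_i$, the real linear map $\nabla s_i:TM\to\CC$ has a bounded right inverse, by \eqref{trans}. Let $w$ be a unit vector in its kernel, and let $\Pi$ be the orthogonal projection onto $w^\perp$. Let $n\in w^\perp$ be the vector with $\nabla_ns_i=s_i$. Differentiating this definition gives
\[
|n|=O(|s_i|),\qquad\nabla n=\Pi+O(|s_i|).
\]
For $L\in[1,L_0]$, let $S_L$ be the linear map that multiplies $b_i$ by $L/L_0$ and fixes $b_i^\perp$. Let $\lambda=1/|S_Lw|\in[1,L_0]$. Let $O_L$ be the rotation through the least angle that takes $\lambda S_Lw$ to $w$; this angle is less than $\frac\pi2$. Set
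\[
A_L=\lambda\,O_LS_L.
\]
This map does not depend on the sign of $w$, and it has bounded derivatives in $L$ and in the base point. Moreover $A_{L_0}=I$, and $A_Lw=w$, so that $(A_L-I)\Pi=A_L-I$.

Fix a smooth $\psi:\R\to[1,L_0]$ equal to $L_0$ on $(-\infty,\frac16]$ and to $1$ on $[\frac13,\infty)$. On $\cN_i$, set
\[
L(x)=\psi\Big(\frac{\log|s_i|}{\log h}\Big),\qquad A=A_{L(x)},\qquad Y=(A-I)n,
\]
with $L=1$ where $s_i=0$. Outside the sets $\cN_i$, set $A=I$, $\lambda=1$ and $Y=0$. On $\cN_i$ the smooth vector field $Y$ is supported in $\{|s_i|\le h^{1/6}\}$, and $|n|\,|dL|=O(1/|\log h|)$. Hence, uniformly on $M$,
\[
|Y|=o(1),\qquad\nabla Y=A-I+o(1).
\]

So $\Psi(x)=\exp_xY(x)$ has derivative $A+o(1)$, after parallel transport. It is a local diffeomorphism homotopic to the identity, hence a diffeomorphism, and it is uniformly bi-Lipschitz. Set
\[
X_h=\Psi(X_h^0),\qquad\lambda_h=\lambda\circ\Psi^{-1}.
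\]
Since $|dL|=O(h^{-1/3})$, the quantities $L$, $\lambda$ and $A$ vary by $o(1)$ over distances $O(h)$. Thus, in a blow-up, $\Psi$ subconverges to a linear map $\lambda O_LS_L$. The map $S_L$ takes $X(L_0,S,\sigma)$ to $X(L,S,\sigma)$. Within $O(h)$ of a ribbon we have $|s_i|=O(h^{1/2})$, so $L=1$ there. Proposition \ref{prop:crystal} for orientable $M$ now follows from Lemma \ref{lem:limits}.

\subsection{Non-orientable manifolds}\label{sec:nonor}

The bundle $TM\otimes\det TM$ is orientable. Its second Stiefel--Whitney class is $w_2(M)+w_1(M)^2$, which vanishes by Wu's formula. So this bundle is trivial. Hence the orientation double cover, with deck involution $\iota$, has a frame as above with $\iota_*b_i=-b_i$.

In Lemma \ref{lem:sections}, take an $\iota$-invariant set of points $q$, and determine the summand at $\iota q$ from that at $q$ so that $s_i\circ\iota=\bar s_i$. The proof is unchanged, because $q$ and $\iota q$ are far apart. Then
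\[
Z\circ\iota=-\bar Z,\qquad v_i\circ\iota=\tfrac12-v_i,\qquad
u_i^\pm\circ\iota=-u_i^\pm,\qquad\hat u_i\circ\iota=-\hat u_i,
\]
the last three modulo $1$. The fields $n$, $A$, $\lambda$ and $Y$ are $\iota$-invariant. So $X_h$ and $\lambda_h$ descend to $M$. This completes the proof of Proposition \ref{prop:crystal}.\qed

\section{Existence of Thurston's sphere packings}\label{sec:4}

In Sections \ref{sec:radii} and \ref{sec:cover}, lengths refer to $h^{-4}g$. In normal coordinates this metric converges smoothly to the Euclidean metric on bounded sets. We define $p_i$, $G_{ij}$, holes, admissible balls and fillings on $M$ as in Section \ref{sec:2}, using the Riemannian distance.

\subsection{Choice of the radii}\label{sec:radii}

For small $h$, the set $X_h$ is $0.99$-separated. So a universal number $N$ bounds the number of subsets of $X_h$ that have at most four points, have diameter less than $1.6$, and contain a given point. Let $\tau=1/(8N)$, and take $\eta$ from Proposition \ref{prop:fill}.

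We choose the numbers $r_x^2\in\lambda_h(x)^2\,[\frac12-2\eta,\frac12-\eta]$, $x\in X_h$, one at a time. For each such subset $I$ with $|I|\ge2$ whose last point is $x$, we require
\[
|\det G_I|\ge2\tau',\qquad\text{and also}\quad\big|\tfrac12d(x,y)^2-r_x^2-r_y^2\big|\ge2\tau\eta\quad\text{if }I=\{x,y\}.
\]
The conditions of the second kind exclude values of $r_x^2$ of total measure at most $4N\tau\eta=\eta/2$.

The determinant $\det G_I$ is a quadratic polynomial in $r_x^2$. For $|I|=2,3,4$ its leading coefficient is $-\frac14$, $-\frac14l^2$ and $-\mathrm{Area}^2$, respectively. Here $l$ is the length of the edge $I\setminus\{x\}$, and $\mathrm{Area}$ is the area of the Euclidean triangle with the side lengths of $I\setminus\{x\}$. All side lengths lie in $[0.99,1.6]$, so these coefficients are bounded away from zero. Hence the conditions of the first kind exclude measure $O(\sqrt{\tau'})$. We fix a universal $\tau'$ for which this is less than $\eta/2$. Then the choice is always possible.

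Let $\cB_h$ be the resulting family of balls. Let $\mathfrak M$ be the set of images of weighted models under similarities with ratio in $[1,L_0]$. It is compact and does not depend on $M$. Since $\frac32L_0<1.6$ and $L_0^8<2$, every blow-up of $\cB_h$ subconverges to a member of $\mathfrak M$. In particular, $\cB_h$ is acute for small $h$.

\subsection{The covering and its nerve}\label{sec:cover}

A filling has \emph{margin} $\nu>0$ if its radii lie in $[2\nu,1]$, it still covers its hole when its radii are decreased by $\nu$, and it is still admissible and acute when they are increased by $\nu$.

At bounded distance, the Hessian of the squared distance function on $M$ is at most $2+o(1)$. So the inequality of Lemma \ref{lem:segment} holds along geodesics of bounded length, provided $(1+o(1))\,d(y,y')\le\rho+\rho'$. For fixed $\nu$ and small $h$, this gives the following statement about balls of radius at most $1$ that remain admissible when enlarged by $\nu$.
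\begin{itemize}
\item[$(*)$] Such a ball meets only the hole containing its center. Two such balls centered in different holes remain disjoint when enlarged by $\nu/2$.
\end{itemize}

\begin{lemma}\label{lem:margin}
There is a universal $\nu>0$ such that, for small $h$, every hole of $\cB_h$ has a filling with margin $\nu$.
\end{lemma}

\begin{proof}
Suppose $\cB\in\mathfrak M$ does not cover the origin. By Proposition \ref{prop:fill}, the hole $H$ containing the origin is compact and has a filling $\cF$. This filling has some margin $2\nu_{\cB}>0$. Let $D$ be the union of its balls, with radii decreased by $2\nu_\cB$. Then $H\subset D$, and by Lemma \ref{lem:segment} the compact set $\partial D$ is covered by $\cB$.

Suppose $x$ lies in a hole $H'$ of $\cB_h$, that $h$ is small, and that $\cB_h$ is sufficiently close to $\cB$ in normal coordinates at $x$. Then $\cB_h$ covers $\partial D$, so $H'\subset D$. The geodesic balls with the centers and radii of $\cF$ satisfy the margin conditions for $H'$ with $\nu_\cB$. Discard those that miss $H'$. By $(*)$, the others are centered in $H'$.

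The set of such $\cB$ is compact, so finitely many of these neighborhoods cover it. For small $h$, the family $\cB_h$ seen from any uncovered point lies in one of them. Take the least of the corresponding $\nu_\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Add to $\cB_h$ a filling with margin $\nu$ of each hole. By $(*)$, the result $\mathcal C_h$ is an acute covering of $M$. It is finite, because its radii are bounded below.

Let $\mathfrak C$ be the set of families $\cB\cup\cF$ in $\R^3$ with the following properties:
\begin{itemize}
\item $\cB\in\mathfrak M$, and the radii of $\cF$ lie in $[2\nu,1]$;
\item all $G_{ij}$ with $i\ne j$ remain nonpositive when the radii of $\cF$ are increased by $\nu/2$;
\item the closed balls of $\cF$, with radii decreased by $\nu$, cover the set $\{p>0\}$ of $\cB$.
\end{itemize}
This set is compact, invariant under translations, and independent of $M$. Every blow-up of $\mathcal C_h$ subconverges to a member of $\mathfrak C$. By Proposition \ref{prop:fill} and the last statement of Lemma \ref{lem:segment}, every member of $\mathfrak C$ is an acute covering of $\R^3$. So Lemma \ref{lem:nerve} applies to it.

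Since the open and the closed balls have the same nerve, the nerve over a bounded set is unchanged by small perturbations. This has two consequences. First, by compactness of $\mathfrak C$, the bounds on degrees, radii, weights and volumes in (a), (b) and (c) hold for all members of $\mathfrak C$, with a universal constant $3\alpha$ in place of $\alpha$. Second, in a convergent blow-up, the nerve $\cT$ of $\mathcal C_h$ eventually agrees with the limiting triangulation on each bounded set. So the same bounds hold for $\mathcal C_h$, with $2\alpha$, when $h$ is small.

Define $\Xi:|\cT|\to M$ by sending the point with barycentric coordinates $\mu_i$ to the Riemannian center of mass of the $x_i$ with masses $\mu_i$ \cite{K}. In a convergent blow-up, identify $|\cT|$ locally with $\R^3$ through the limiting triangulation. By the implicit function theorem, $\Xi$ converges to the identity in $C^1$ on each simplex. So on each fixed Euclidean ball, $\Xi-\mathrm{id}$ has Lipschitz constant $o(1)$, and $\Xi$ is a $(1+o(1))$-bi-Lipschitz open embedding. The piecewise flat metric with lengths $l_{ij}$ also converges to the Euclidean metric there.

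Two points with the same image under $\Xi$ lie in one such ball, so $\Xi$ is injective for small $h$. Its image is open and closed, so it is a homeomorphism. It is $(1+o(1))$-bi-Lipschitz, since both metrics are length metrics. In the metric $g$ all radii are $O(h^2)$. This proves the theorem.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
If $g$ is flat, then $\Xi$ is an isometry on each tetrahedron, and we are done.

If $g$ is hyperbolic, lift the vertices of each simplex to the hyperboloid, and define $\Xi$ by normalizing $\sum\mu_ix_i$. This map also converges to the identity in $C^1$ on each simplex of a blow-up, so it is a homeomorphism by the same argument. It triangulates $M$ by non-degenerate geodesic tetrahedra with edge lengths $l_{ij}=d(x_i,x_j)$.

Define $\Phi$ by \eqref{hyp}. All $r_i$ and $l_{ij}$ are comparable to $h^2$, so $\cos\Phi_{ij}$ differs by $O(h^4)$ from the value given by \eqref{euc}. Hence \eqref{angles} holds for small $h$.
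\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
A geodesic triangulation of a hyperbolic manifold has $K_{ij}\equiv0$, so one direction is Theorem \ref{thm:hyp}. Conversely, if $K_{ij}\equiv0$, then every vertex link is a 2-sphere of curvature $1$ without cone points. The links are therefore round, and the metric is smooth.

Under the face condition in \eqref{angles}, the matrices $\Lambda_\sigma$ of \cite{HXZ} are negative definite \cite[Corollary 3.10]{HXZ}. Where $K_{ij}\equiv0$, the Jacobian $(\partial K_i/\partial r_j)$ equals $-\sum_\sigma\Lambda_\sigma$ \cite[Section 4.2]{HXZ}. So the linearization of the flow at $\bar r$ has only negative eigenvalues.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conf}]
In a tetrahedron with a vertex $x_i$, all edge lengths are multiplied by $e^{\varphi(x_i)}(1+o(1))$. The tetrahedra are uniformly non-degenerate, so the flat metric on each is multiplied by $e^{2\varphi(x_i)}$ up to a bi-Lipschitz factor $1+o(1)$. Now apply Theorem \ref{thm:main}(c).
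\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
Write the manifold as $\mathbb H^4/\Gamma$, with domain of discontinuity $\Omega\subset S^3$. Then $(\mathbb H^4\cup\Omega)/\Gamma$ is compact. Choose a metric in the conformal class of $\Omega/\Gamma$, construct $\mathcal C_h$ on each component, and lift it to $\Omega$.

In each orbit of balls, choose one centered in a fixed compact set. Replace it by the round ball with the same center whose radius agrees with it according to the conformal factor at that center, and extend equivariantly. This does not change the limits of blow-ups. So for small $h$ the round balls lie in $\Omega$, form a locally finite covering of it, and meet at acute angles.

Remove from $\mathbb H^4$ the open half-spaces that they bound. What remains is a convex $\Gamma$-invariant polyhedron, whose dihedral angles are intersection angles of the balls. Its quotient is compact, because a neighborhood of $\Omega/\Gamma$ has been removed. The removed part leaves every compact subset of $\mathbb H^4/\Gamma$ as $h\to0$.
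\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:cell}}

We use the notation of Section \ref{sec:cells}. Let $k_0^2=\frac14a^2(2-2a+a^2)$. Then
\[
k^2=k_0^2+\delta^2,\qquad k_0^2\le a\gamma,\qquad R_+=k_0^2+(t_0+\delta)^2-\gamma.
\]

\smallskip
\noindent\textbf{Step 1: the range of $a$.}
We have
\[
972R=25-426a+279a^2\ \text{ in case (I)},\qquad 972R=25-366a+387a^2\ \text{ in case (II)}.
\]
Thus $R$ decreases with $a$, while $k_0$ increases. In case (I), $R<0.0013<k_0^2$ at $a=0.058$. In case (II), $R<0.002<k_0^2$ at $a=0.068$. So $R\ge k^2$ forces $a<0.058$ and $a<0.068$, respectively. In this range,
\[
e<0.201,\quad k_0<0.047,\quad t_0<0.187,\quad\delta<0.008,\quad 0.48a\le\gamma<0.034,
\]
and
\begin{equation}\label{Rplus}
R_-\le R_+\le R+0.08a<0.0258.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the size of the hole.}
Let $x=(\xi,z,t)\in Q\cap U$. By \eqref{powers},
\[
|\ell_1|\le f,\qquad|\ell_2|\le f+a,\qquad\sqrt3\,(t-t_0)-2ez\le f,\qquad t\ge0.
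\]
We also have the identities
\[
2z=\ell_2-\ell_1,\qquad 4(\xi^2+z^2)=(2+2a+a^2)\ell_1^2-2a^2\ell_1\ell_2+(2-2a+a^2)\ell_2^2.
\]
They give $\xi^2+z^2\le(1+a^2)f^2+af+k_0^2$. Hence
\begin{equation}\label{tlow}
t^2=f+\gamma-\xi^2-z^2\ge\gamma-k_0^2+(1-a)f-1.005f^2.
\end{equation}

On $[y^-,y^+]$ we have $\ell_1=0$ and $\sqrt3(t-t_0)=2ez$, and $\ell_2$ runs through $[-a,a]$. Let $x'=(\xi',z',t')$ be the point of this segment at which $\ell_2$ is closest to $\ell_2(x)$. Then $|\ell_1(x-x')|\le f$ and $|\ell_2(x-x')|\le f$, so
\begin{equation}\label{near}
(\xi-\xi')^2+(z-z')^2\le1.005f^2,\qquad t-t'\le\frac{1+2e}{\sqrt3}\,f\le0.81f.
\end{equation}
It follows that
\[
f\le(k_0+1.003f)^2+(t_0+\delta+0.81f)^2-\gamma\le R_++0.411f+1.67f^2,
\]
that is, $f(0.589-1.67f)\le R_+$.

Lemma \ref{lem:dual} gives $|x|\le\sqrt{R_++\gamma}+\sqrt{R_+}$, so $f<0.17$. The concave function $f(0.589-1.67f)$ exceeds $0.0258$ at $f=0.053$ and at $f=0.17$. Therefore $f<0.053$, and so
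\begin{equation}\label{fbound}
0\le f\le2R_+.
\end{equation}

\smallskip
\noindent\textbf{Step 3: one ball.}
Let $R'=R-at_0^2$, and suppose that $R'\ge a/30$. This includes $a=0$, and it implies $R'>0$. We have $|x-y^0|^2-R=f+2\gamma-2t_0t$. By \eqref{tlow} and $k_0^2\le a\gamma$,
\[
t_0^2t^2-\big(\tfrac12f+\gamma\big)^2\ge(f+\gamma)R'-0.286f^2=:q(f).
\]
By \eqref{Rplus} and \eqref{fbound}, $f\le f_1:=2R'+0.23a$. The function $q$ is concave, with $q(0)=\gamma R'$ and
\[
q(f_1)\ge0.856R'^2+0.446aR'-0.0152a^2>0.
\]
So $q(f)>0$, and hence $|x-y^0|^2<R$, unless $a=0$ and $x=0$. This proves the lemma for $a=0$. If $a>0$, the compact set $Q\cap U$ lies in a ball centered at $y^0$ with squared radius slightly less than $R=p(y^0)$. This ball is admissible.

\smallskip
\noindent\textbf{Step 4: two balls.}
Suppose that $R'<a/30$. The function $R'-a/30$ is decreasing. It is positive at $a=0.052$ in case (I), and at $a=0.061$ in case (II). So $a$ lies in the interval shown below. Each of the other entries is obtained by evaluating monotone factors at the endpoints.
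\[
\begin{array}{l|c|c}
&\text{(I)}&\text{(II)}\\ \hline
a&[0.052,\,0.058]&[0.061,\,0.068]\\
R+0.08a&\le0.0079&\le0.0092\\
\sqrt{(1-a)\gamma}+t_0+\delta&\ge0.329&\ge0.356\\
k_0^2&\ge0.00128&\ge0.00175\\
t_0^2\delta^2/k_0^2=4t_0^2e^2/\big(3(2-2a+a^2)\big)&\le0.00042&\le0.00101
\end{array}
\]
By \eqref{Rplus} and \eqref{fbound}, $f\le0.0184$. Then \eqref{tlow} gives $t^2\ge\gamma-k_0^2+0.9f\ge(1-a)\gamma$, and so $(t_0+\delta)^2-t^2\le R_+-0.9f$. Dividing by $t_0+\delta+t$ yields
\[
t'-t\le t_0+\delta-t\le\max\{0,\ 0.026-2.5f\}.
\]
Together with \eqref{near}, this gives
\[
|x-x'|^2\le1.005f^2+\max\{0.81f,\ 0.026-2.5f\}^2<0.0007.
\]
The last inequality is checked at $f=0$ and $f=0.0184$, and extends by convexity.

Let $d_\pm=k\pm t_0\delta/k$. Then $d_++d_-=2k$, and the table gives
\[
d_+d_-\ge k_0^2-t_0^2\delta^2/k_0^2>0.0007.
\]
Divide $[y^-,y^+]$ into a part of length $d_-$ ending at $y^-$ and a part of length $d_+$ ending at $y^+$. If the point of the segment nearest to $x$ lies in the part ending at $y^\pm$, then
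\[
|x-y^\pm|^2<d_\pm^2+d_+d_-=2kd_\pm.
\]
So the two balls with centers $y^\pm$ and squared radii $2kd_\pm$ cover $Q\cap U$. Moreover,
\[
2kd_++2kd_-=|y^+-y^-|^2,\qquad2kd_\pm=R_\pm-(R-k^2)\le p(y^\pm).
\]
After a slight decrease of their radii, the two balls are admissible and acute, and they still cover the compact set $Q\cap U$.\qed

\end{document}
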